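\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
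\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{Fusion of all implementers and the stable string group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Banach-Lie group of all implementers, even and odd, that preserve the splitting of $d$ free fermions into two half circles. We prove that fusion of operators has exactly one associative and graded multiplicative lift to this group. No continuity is assumed, but the lift is smooth and preserves the canonical connection. It turns the even implementers into a strict Banach-Lie 2-group. We show that this 2-group does not depend on $d\geq 1$ and that its classifying space is $\B\String$, so that it is a model for the stable string group. The fusion products of Kristel and Waldorf on the loop groups of the spin groups are pullbacks of this one. The main step is to prove that the orthogonal group of a certain commutant modulo Hilbert-Schmidt operators is contractible and perfect.
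\end{abstract}

\tableofcontents

\section{Introduction}

Stolz and Teichner \cite{ST} proposed that the string condition on a manifold should be visible on its loop space, as a fusion product on the spinor bundle. On the level of structure groups, their proposal leads to a lifting problem. Let $V$ be the Hilbert space of $d$-dimensional odd spinors on the circle. It splits as $V=V_-\oplus V_+$ along the two half circles, which we identify by the reflection. Two operators $g_1\oplus g_2$ and $g_2\oplus g_3$ can then be fused to $g_1\oplus g_3$. The orthogonal operators of this form that are implementable on Fock space constitute a Banach-Lie group $\O^\theta_{\res}(V)$, and their implementers constitute a central extension
\begin{equation}\label{eq:ext}
\U(1)\to\Imp^\theta(V)\to\O^\theta_{\res}(V).
\end{equation}
The problem is to lift fusion to this extension.

Kristel and Waldorf \cite{KW19} constructed a smooth, multiplicative, connection-preserving lift over the loop group $L\Spin(d)$. For $2<d\neq4$ they identified it with the transgression of the basic gerbe, and so obtained a model for the 2-group $\String(d)$. In \cite[Section 3.4]{KW20} they used Connes fusion to define a multiplicative lift for all even implementers. A graded theory of the fusion of Fock bimodules was developed by Ludewig \cite{Lud23}. Ludewig and Waldorf \cite{LW23} proved that every central extension of the based loop group of a simply connected semisimple group has a unique smooth fusion factorization. This simplifies the Fr\'echet Lie 2-groups of \cite{BCSS07}, and it underlies the representation of $\String(d)$ in \cite{KLW23}.

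The results for loop groups rely on the based path group being contractible and having a perfect Lie algebra. In \eqref{eq:ext} the path group is replaced by the much larger group $G$ of all orthogonal operators $g$ on a half circle for which $g\oplus g$ is implementable. To our knowledge, neither property was known for $G$, and the smoothness, the uniqueness and the homotopy type of fusion on the whole extension \eqref{eq:ext} had not been determined.

In this paper we settle these questions for every $d\geq1$. We prove that \eqref{eq:ext} has exactly one fusion product that is multiplicative up to the Koszul sign, even among products that are not assumed to be continuous. It is smooth and connection-preserving, and the sign cannot be avoided (Theorem \ref{thm:fusion}). On the even implementers it defines a strict Banach-Lie 2-group $\Gamma_{\Imp}$. Our second main result (Theorem \ref{thm:string}) is that $\Gamma_{\Imp}$ is independent of $d$, and that
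\[
\B|\Gamma_{\Imp}|\simeq\B\String ,
\]
where $\String$ is the 3-connected cover of the stable group $\SO$. For $d\geq5$, the homomorphism $\String(d)\to\Gamma_{\Imp}$ defined by the construction of \cite{KW19} is $(d-1)$-connected. Thus, fusion of implementers yields the entire stable string group already for a single fermion, where the loop group of $\SO(1)$ is trivial.

In Section \ref{sec:dec} we describe an arbitrary decomposition in general position by a single skew-adjoint contraction $D$. The group $G$ then consists of the orthogonal operators that commute with $D$ modulo Hilbert-Schmidt operators. For the spinors on the circle, the spectrum of $D$ is the whole interval $i[-1,1]$.

Section \ref{sec:comm} is the core of the paper. We prove there that $G$ is contractible and perfect (Theorems \ref{thm:contr} and \ref{thm:perfect}). Commutants modulo normed ideals have been studied by Voiculescu, who showed that $\K_0$ vanishes in our situation \cite{Voi16}. The main new ingredient is the vanishing of $\K_1$. The usual Eilenberg swindle fails, because an infinite repetition of a non-zero operator is never Hilbert-Schmidt. We replace it by a sum of iterated square roots, whose commutators with $D$ decay geometrically. We then pass to the real case with Karoubi's descent theorem, and to the unstable group with an adaptation of Kuiper's argument \cite{Kui65}.

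The fusion product is constructed in Section \ref{sec:fusion}. Its formula, and the normalization of the fusion factorization by a positive vacuum expectation value, are taken from \cite{KW19}. In Section \ref{sec:string} we determine the homotopy type of $\Gamma_{\Imp}$. We also show that our hypothesis on $D$ is sharp (Theorem \ref{thm:sharp}): if $D$ has no isolated eigenvalues of finite multiplicity, then the fusion product is unique precisely when the spectrum of $D$ is connected, and it gives the string group precisely when the spectrum is $i[-1,1]$.

\section{Implementers and decompositions}\label{sec:dec}

In this section we fix our notation and describe the group $\O^\theta_{\res}(V)$. All Hilbert spaces are separable, and $\|\cdot\|_2$ denotes the Hilbert-Schmidt norm.

\subsection{Implementers on Fock spaces}\label{sec:recall}

Let $H$ be an infinite-dimensional real Hilbert space with an orthogonal complex structure $\mc J$. We write $V=H\otimes\C$, with complex conjugation $\alpha$ and Lagrangian $L=\ker(\mc J-i)$. The Clifford algebra $\Cl(V)$ acts on the Fock space $\mc F$, the completion of $\Lambda L$; here $L$ acts by creation and $\alpha L$ by annihilation operators. We denote the vacuum by $\Omega$ and the grading operator by $\gamma$.

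Let $\mc B_{\res}(H)$ be the Banach algebra of bounded operators $X$ on $H$ for which the norm $\|X\|+\|[X,\mc J]\|_2$ is finite, and let $\O_{\res}(V)$ be its group of orthogonal elements. A unitary $U$ on $\mc F$ \emph{implements} an orthogonal operator $g$ if $UvU^*=g(v)$ for all $v\in V$. We use the following facts from \cite[Sections 3.4 and 3.5]{KW19}.
\begin{enumerate}[(1)]
\item The implementers form a central extension $\U(1)\to\Imp(V)\to\O_{\res}(V)$ of Banach-Lie groups.
\item Every implementer $U$ is homogeneous, of degree $|U|\in\Z_2$. The even ones form the identity component $\Imp_0(V)$. For a unit vector $v\in H$, the odd operator $v\gamma$ implements the reflection in $v^\perp$.
\item The function $\phi(U)=\langle U\Omega,\Omega\rangle$ is smooth on $\Imp(V)$.
\end{enumerate}
The canonical connection $\nu$ on $\Imp(V)$ is the left-invariant one whose horizontal space at $1$ consists of the generators with vanishing vacuum expectation value. Thus, $\nu$ is obtained by applying the linear form $-i\,\mathrm d\phi_1$ to the left-invariant Maurer-Cartan form.

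\subsection{Decompositions in general position}

Let $H=H_-\oplus H_+$ be an orthogonal decomposition, with complexification $V=V_-\oplus V_+$. We assume throughout that it is in \emph{general position}, i.e., $V_\pm\cap L=0$. We write
\[
\mc J=\begin{pmatrix}A&-C^*\\ C&A'\end{pmatrix},\qquad\text{so that}\qquad C^*C=1+A^2,\quad CA+A'C=0 .
\]
If $Cv=0$ for some $v\in H_-$, then $v-iAv\in V_-\cap L$, and so $v=0$. Likewise, $C^*$ is injective. We identify both summands with $W:=H_-$ by the polar part of $C$, and obtain
\begin{equation}\label{eq:normal}
H=W\oplus W,\qquad \mc J=\begin{pmatrix}A&-B\\ B&-A\end{pmatrix},\qquad B=(1+A^2)^{1/2}\text{ injective.}
\end{equation}
The flip $\tau$ of the two summands anticommutes with $\mc J$. The operator $B+A$ is orthogonal, with spectrum in the closed right half circle. Hence there is a unique skew-adjoint contraction $D$ on $W$ with
\[
A=\sinh(\pi D/2),\qquad B=\cosh(\pi D/2).
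\]

\begin{definition}
A \emph{pair} $\W=(W,D)$ is a real or complex Hilbert space with a skew-adjoint contraction. It is \emph{ample} if $W\neq 0$ and $D$ has no isolated eigenvalues of finite multiplicity. It is \emph{full} if the spectrum of $D$ is $i[-1,1]$. We apply the same words to a decomposition, via its pair.
\end{definition}

\begin{example}\label{ex:ff}
The odd spinors on the circle are the anti-periodic functions on $\R$. So we may write $H_d=L^2((-\pi,\pi),\R^d)$, with $H_\pm$ the functions supported in $\pm(0,\pi)$. The Lagrangian is spanned by the functions $e^{-i(n+1/2)t}$, $n\geq0$, tensored with $\C^d$. Then $\mc J$ has the principal value kernel $(2\pi\sin\frac{s-t}2)^{-1}$. The unitary change of variables $x=\tan(s/2)$ turns this into the kernel $(\pi(x-y))^{-1}$. We identify the two halves by $x\mapsto -x$, substitute $|x|=e^u$, and take the Fourier transform in $u$. This gives the form \eqref{eq:normal}, with the multiplication operators
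\[
A=i\tanh(\pi k),\qquad B=1/\cosh(\pi k),\qquad k\in\R;
\]
compare \cite[Appendix B]{KW19}. Thus $\tau$ is the reflection of the circle, and the decomposition is in general position and full. We call it the \emph{free fermion} decomposition, and write $V_d$ and $\W_d$ for its complexification and its pair.
\end{example}

We will use twisted duality \cite{Ara70}, \cite[Theorem 5.8]{BJL02} in the following form: a homogeneous operator $X$ on $\mc F$ with $Xv=(-1)^{|X|}vX$ for all $v\in V_+$ lies in the von Neumann algebra $\Cl(V_-)''$.

\subsection{Fusion of restricted orthogonal operators}

A \emph{morphism} of pairs $X:\W\to\W'$ is a bounded operator such that $XD-D'X$ is Hilbert-Schmidt. An \emph{isomorphism} is a unitary morphism. The endomorphisms of $\W$ form a Banach $*$-algebra $\mc E(\W)$ with norm $\|X\|+\|[X,D]\|_2$. By Cauchy's formula, this algebra is closed under holomorphic functional calculus, and a morphism intertwines holomorphic functions of $D$ and $D'$ modulo Hilbert-Schmidt operators.

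Let $\GL(\W)$ be the group of invertible elements of $\mc E(\W)$. For a real pair, let $\O(\W)$ be the Banach-Lie group of orthogonal elements; its Lie algebra consists of the skew-adjoint elements. Polar decomposition is a deformation retraction of $\GL(\W)$ onto $\O(\W)$. For example, $(H,\mc J)$ is an ample pair, and $\O(H,\mc J)=\O_{\res}(V)$.

We return to the situation \eqref{eq:normal}. For bounded operators $X_1,X_2$ on $W$ we have
\begin{equation}\label{eq:comm}
[X_1\oplus X_2,\mc J]=\begin{pmatrix}[X_1,A]&BX_2-X_1B\\ X_2B-BX_1&-[X_2,A]\end{pmatrix}.
\end{equation}
Since $D$ is a holomorphic function of $B+A$, it follows that $X\oplus X\in\mc B_{\res}(H)$ if and only if $X\in\mc E:=\mc E(\W)$. We put
\[
\mc N:=\{Y\mid Y\oplus0\in\mc B_{\res}(H)\}=\{Y\mid [Y,A],\ YB,\ BY\text{ are Hilbert-Schmidt}\},
\]
with the norm of $\mc B_{\res}(H)$. This is a Banach $*$-algebra and a two-sided ideal of $\mc E$.

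\begin{lemma}\label{lem:blocks}
The map $(Y,X)\mapsto(Y+X)\oplus X$ is an isomorphism of Banach spaces from $\mc N\oplus\mc E$ onto the block diagonal part of $\mc B_{\res}(H)$.
\end{lemma}

\begin{proof}
The map is bounded and injective, so it suffices to show that it is surjective. Let $X_1\oplus X_2\in\mc B_{\res}(H)$ and $Y=X_1-X_2$. By \eqref{eq:comm}, $[Y,A]$ and $YB+BY$ are Hilbert-Schmidt. Let $q$ be the spectral projection of $B$ for $[\varepsilon,1]$, and let $Z=qYq$. Then $Z=\int_0^\infty e^{-tB}(ZB+BZ)e^{-tB}\,\mathrm dt$ is Hilbert-Schmidt, and
\[
\|ZB\|_2^2+\|BZ\|_2^2+2\|B^{1/2}ZB^{1/2}\|_2^2=\|ZB+BZ\|_2^2\leq\|YB+BY\|_2^2 .
\]
As $\varepsilon\to0$ we have $q\to1$ strongly, because $B$ is injective. Hence $YB$ and $BY$ are Hilbert-Schmidt, and $Y\in\mc N$. It follows that $X_2\oplus X_2\in\mc B_{\res}(H)$, i.e., $X_2\in\mc E$.
\end{proof}

We define the Banach-Lie groups
\[
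G:=\O(\W),\qquad N:=G\cap(1+\mc N),
\]
where $N$ carries the topology of $\mc N$. Let $G^{[k]}\cong N^{k-1}\times G$ be the Banach-Lie group of tuples $(g_1,\dots,g_k)$ in $G$ with $g_ig_j^{-1}\in N$ for all $i,j$. By Lemma \ref{lem:blocks}, the block diagonal subgroup of $\O_{\res}(V)$ is
\[
\O^\theta_{\res}(V)=\{g_1\oplus g_2\mid(g_1,g_2)\in G^{[2]}\}\cong G^{[2]} .
\]
In particular, fusion is the smooth homomorphism $G^{[3]}\to G^{[2]}$ that omits $g_2$. We denote by $\Imp^\theta(V)$ the pullback of $\Imp(V)$ to $\O^\theta_{\res}(V)$. Its parts over $N\oplus1$ and $1\oplus N$ are denoted by $\Imp(V)_-$ and $\Imp(V)_+$, and a subscript $0$ indicates the even elements.

\section{Commutants modulo Hilbert-Schmidt operators}\label{sec:comm}

In this section we prove that the orthogonal group of a full pair is contractible and perfect.

\subsection{Ample pairs}

We call $(\R^2,\mu j)$ the \emph{plane of type} $\mu\in[0,1]$, where $j$ is the rotation by $\pi/2$. The next lemma is a version of the Weyl-von Neumann theorem.

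\begin{lemma}\label{lem:wvn}
Two ample pairs over the same field with the same spectrum are isomorphic.
\end{lemma}

\begin{proof}
By the Weyl-von Neumann theorem, a self-adjoint operator $h$ on a complex Hilbert space has an orthonormal basis $(v_n)$ and real numbers $\lambda_n$ with $\sum\|(h-\lambda_n)v_n\|^2<\infty$. The distance from $\lambda_n$ to the spectrum is at most $\|(h-\lambda_n)v_n\|$, so we may take each $\lambda_n$ in the spectrum. In the complex case we apply this to $h=-iD$. Since the pair is ample, every point of the spectrum is the limit of a subsequence of $(\lambda_n)$. Two such sequences can be matched back and forth, in such a way that the $k$-th matched terms differ by at most $2^{-k}$. The resulting bijection of the bases is an isomorphism.

In the real case, $D=J|D|$ on $(\ker D)^\perp$, with a complex structure $J$ that commutes with $|D|$. We apply the above to $h=|D|$. Up to a Hilbert-Schmidt operator, $\W$ is then the sum of $(\ker D,0)$ and of planes whose types lie in the spectrum of $|D|$. If $\ker D$ is non-zero and finite-dimensional, then $0$ is a limit of these types, and we replace a square-summable subsequence of them by zeros. So we may assume that the kernel is zero or infinite-dimensional, and hence a sum of planes, too. Now we match the planes as before.
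\end{proof}

We note three consequences. An ample pair satisfies $\W^n\cong\W$. A full pair satisfies $\W\oplus\W'\cong\W$ for every pair $\W'$. Finally, an ample real pair is isomorphic to a \emph{standard} one, by which we mean a sum of planes in which each occurring type occurs infinitely often.

\subsection{Stability}

For a real pair and $k\geq0$ we have $\KO_{k+1}(\mc E(\W))=\colim_n\pi_k\GL(\W^n)$, and similarly in the complex case. An isometric morphism $v:\W'\to\W$ defines a homomorphism
\[
c_v:\GL(\W')\to\GL(\W),\qquad g\mapsto vgv^*+1-vv^* .
\]
If $v'$ is another one and $w=v'v^*$, then the unitary $\left(\begin{smallmatrix}w&1-ww^*\\1-w^*w&w^*\end{smallmatrix}\right)$ conjugates $c_v\oplus1$ to $c_{v'}\oplus1$. Conjugation acts trivially on K-theory, so the map induced by $c_v$ on K-theory does not depend on $v$. In particular, it is the identity if $\W'$ and $\W$ are powers of the same pair.

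\begin{proposition}\label{prop:stable}
Let $\W$ be an ample real pair. Then $\pi_k\O(\W)\to\KO_{k+1}(\mc E(\W))$ is bijective for all $k\geq0$. Consequently, if $\W'\cong\W$ and $v:\W'\to\W$ is an isometric morphism, then $c_v:\O(\W')\to\O(\W)$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
We may work with $\GL(\W)$, and assume that $\W=\bigoplus_nP_n$ is standard. Surjectivity follows by applying $c_v$ for an isomorphism $v:\W^n\to\W$.

For injectivity, let $f:S^k\to\GL(\W)$ be stably null-homotopic. Since the target is a group, it suffices to find a free homotopy from $f$ to the constant map $1$. After a piecewise linear approximation, $f$ takes values in a finite-dimensional subspace $F\subset\mc E(\W)$, and we may assume that $1\in F=F^*$.

We choose, in the order $s_1,t_1,s_2,t_2,\dots$, isometries $s_n,t_n:P_n\to W$ that intertwine $D$ exactly. We require the range of each to be orthogonal to $aR$ for all $a\in F$ and all previously chosen ranges $R$. This is possible because the planes of a given type span an infinite-dimensional complex Hilbert space, in which every real subspace of finite codimension contains a complex line. The sums $s=\bigoplus s_n$ and $t=\bigoplus t_n$ are isometries in $\mc E(\W)$, and $t^*as=0$ for all $a\in F$.

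For isometries $u,v\in\mc E(\W)$ with $v^*u=0$, let $R_\vartheta(u,v)=\exp(\vartheta(vu^*-uv^*))$, so that $R_{\pi/2}(u,v)u=v$. We write $f(x)s=u_xp_x$, where $p_x=(s^*f(x)^*f(x)s)^{1/2}$ is positive and invertible. Then $u_x$ is an isometry with $t^*u_x=0$. The homotopy
\[
f_\vartheta(x)=R_\vartheta(t,s)\,R_\vartheta(u_x,t)\,f(x),\qquad 0\leq\vartheta\leq\pi/2,
\]
ends at a map with $f_{\pi/2}(x)s=sp_x$. With respect to $e=ss^*$ and $1-e$, this operator is therefore triangular, with the positive invertible corner $sp_xs^*$. A linear homotopy through invertible operators leads to $f'(x)=e+(1-e)f_{\pi/2}(x)(1-e)$.

By assumption, $f'\oplus1$ is homotopic to $1$ in $\GL(\W^{n+1})$ for some $n$. We have $eW\oplus\W^n\cong\W^{n+1}\cong\W\cong eW$. Hence there is an isomorphism $w:\W^{n+1}\to\W$ that is the identity on the subspace $(1-e)W$ of the first summand. Then $f'=w(f'\oplus1)w^*$ is homotopic to $1$ in $\GL(\W)$.
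\end{proof}

\subsection{Contractibility}

\begin{proposition}\label{prop:K}
If $\W$ is a full complex pair, then $\K_0(\mc E(\W))=\K_1(\mc E(\W))=0$.
\end{proposition}

\begin{proof}
The statement about $\K_0$ is \cite[Theorem 3.3]{Voi16}, and we recall its proof. A projection $p\in\mc E(\W^n)$ defines a pair $(pW^n,pDp)$. Its sum with $\W$ is isomorphic to $\W$, so that $[p]+[1]=[1]$.

We turn to $\K_1$. Every pair $\W'$ admits an isometric morphism $v$ into $\W$. So every unitary $g\in\mc E(\W')$ has a well-defined class $[g]:=[c_v(g)]\in\K_1(\mc E(\W))$. This class is additive under products and finite direct sums, and it is invariant under homotopies and isomorphisms of pairs. Every element of $\K_1(\mc E(\W))$ is of this form.

Let $g_0$ be a unitary endomorphism of a pair $\mathbf X_0=(X_0,D_0)$. We define pairs $\mathbf X_n=(X_n,D_n)$ and unitaries $g_n$ recursively by
\[
D_n'=\tfrac12(D_n+g_n^*D_ng_n),\qquad X_{n+1}=X_n\oplus X_n,\qquad D_{n+1}=D_n\oplus D_n',\qquad g_{n+1}=\begin{pmatrix}0&g_n\\1&0\end{pmatrix}.
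\]
Note that $D_n'$ is again a skew-adjoint contraction. We compute
\[
[g_{n+1},D_{n+1}]=\begin{pmatrix}0&g_nD_n'-D_ng_n\\ D_n-D_n'&0\end{pmatrix}
=\frac12\begin{pmatrix}0&[g_n,D_n]\\ g_n^*[g_n,D_n]&0\end{pmatrix}.
\]
With $c=\|[g_0,D_0]\|_2^2$, this gives
\begin{equation}\label{eq:decay}
\|[g_n,D_n]\|_2^2=2^{-n}c,\qquad\|D_n-D_n'\|_2^2=2^{-n-2}c .
\end{equation}
By the first equation, $S=\bigoplus_{n\geq0}g_n$ is a unitary endomorphism of the pair $\mathbf X=\bigoplus_{n\geq0}\mathbf X_n$. We write $S=g_0\oplus S'$, where $S'$ acts on $\bigoplus_{n\geq0}\mathbf X_{n+1}$. By the second equation in \eqref{eq:decay}, rearranging the summands is an isomorphism of pairs $\bigoplus_{n\geq0}\mathbf X_{n+1}\cong\mathbf X\oplus\mathbf X$. It takes $S'$ to
\[
\begin{pmatrix}0&S\\1&0\end{pmatrix}=\begin{pmatrix}S&0\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The last factor is connected to $1$ in $\U(2)\subset\mc E(\mathbf X\oplus\mathbf X)$. Hence $[S']=[S]=[g_0]+[S']$, and so $[g_0]=0$.
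\end{proof}

We use Karoubi's descent theorem \cite{Kar01} in the form stated in \cite{BK04}. The second sentence below follows by applying the first to the mapping cone.

\begin{theorem}\label{thm:descent}
If the complexification of a real Banach algebra $\mc A$ has vanishing $\K_0$ and $\K_1$, then $\KO_j(\mc A)=0$ for all $j$. If the complexification of a continuous homomorphism of real Banach algebras is bijective on $\K_0$ and $\K_1$, then the homomorphism is bijective on all $\KO_j$.
\end{theorem}

\begin{theorem}\label{thm:contr}
If $\W$ is a full real pair, then $\O(\W)$ is contractible.
\end{theorem}

\begin{proof}
The complexification of $\mc E(\W)$ is the algebra of the complexified pair, which is full. By Proposition \ref{prop:K} and Theorem \ref{thm:descent}, all groups $\KO_j(\mc E(\W))$ vanish. By Proposition \ref{prop:stable}, $\O(\W)$ is weakly contractible. A weakly contractible metrizable Banach manifold is contractible \cite{Pal66}.
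\end{proof}

\subsection{Perfectness}

\begin{theorem}\label{thm:perfect}
If $\W$ is an ample real pair, then the abstract commutator subgroup of $\O(\W)$ is open. If $\W$ is full, then $\O(\W)$ is perfect.
\end{theorem}

\begin{proof}
We may assume that $\W$ is standard. Then there are isometries $s_1,s_2$ that commute with $D$ and satisfy $s_1s_1^*+s_2s_2^*=1$. We define $a_1,a_2,a_3\in\O(\W)$ by $a_1=s_1s_1^*-s_2s_2^*$, $a_2=s_1s_2^*+s_2s_1^*$, and
\[
a_3s_1s_1=s_1,\qquad a_3s_1s_2=s_2s_1,\qquad a_3s_2=s_2s_2 .
\]
Let $\mathfrak g$ be the Lie algebra of $\O(\W)$. For $x,y\in\mathfrak g$ we write $x\sim y$ if $x-y\in\sum_i(\Ad_{a_i}-1)\mathfrak g$, and we put $\iota_i(x)=s_ixs_i^*$. The three elements give the relations
\[
x\sim\iota_1(s_1^*xs_1)+\iota_2(s_2^*xs_2),\qquad\iota_1(x)\sim\iota_2(x),\qquad\iota_1\iota_1(x)\sim\iota_1(x),\qquad\iota_1\iota_2(x)\sim\iota_2\iota_1(x).
\]
Thus every $x$ is equivalent to some $\iota_1(y)$, and $\psi=\iota_1+\iota_2$ satisfies $\iota_1\psi(z)\sim2\iota_1(z)$. We have $\|\psi(z)\|=\|z\|$ and $\|[\psi(z),D]\|_2=\sqrt2\,\|[z,D]\|_2$. So $\psi$ has norm at most $\sqrt2$ on $\mathfrak g$, and $1-\psi/2$ is invertible. Writing $y=z-\psi(z)/2$, we find $x\sim\iota_1(y)\sim0$.

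This shows that the map $(g_1,g_2,g_3)\mapsto\prod_ia_ig_ia_i^{-1}g_i^{-1}$ has surjective differential at $(1,1,1)$. By Graves' surjective mapping theorem \cite{Gra50}, its image is a neighbourhood of $1$. Hence the commutator subgroup is open. If $\W$ is full, then $\O(\W)$ is connected by Theorem \ref{thm:contr}.
\end{proof}

\section{Fusion on the group of implementers}\label{sec:fusion}

In this section we construct and classify the lifts of fusion. Unless stated otherwise, the decomposition is an arbitrary one in general position.

\subsection{Fusion products}

For $(g_1,g_2)\in G^{[2]}$ we denote by $\Imp_{g_1,g_2}$ the set of implementers of $g_1\oplus g_2$. The following is the definition of \cite{KW19}, with a sign added and with the smoothness condition removed.

\begin{definition}\label{def:fusion}
A \emph{fusion product} on $\Imp^\theta(V)$ is a family of $\U(1)$-bilinear maps
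\[
\tilde\mu:\Imp_{g_1,g_2}\times\Imp_{g_2,g_3}\to\Imp_{g_1,g_3},\qquad(g_1,g_2,g_3)\in G^{[3]},
\]
that is associative over $G^{[4]}$. It is \emph{graded multiplicative} if any two fusable pairs $(U_{12},U_{23})$ and $(U_{12}',U_{23}')$ satisfy
\begin{equation}\label{eq:mult}
\tilde\mu(U_{12},U_{23})\,\tilde\mu(U_{12}',U_{23}')=(-1)^{|U_{23}||U_{12}'|}\,\tilde\mu(U_{12}U_{12}',U_{23}U_{23}').
\end{equation}
\end{definition}

The fusable pairs form a principal $\U(1)^2$-bundle over $G^{[3]}$, so it makes sense to ask whether $\tilde\mu$ is smooth. In that case we call it \emph{connection-preserving} if $\tilde\mu^*\nu=\pr_1^*\nu+\pr_2^*\nu$.

\begin{lemma}\label{lem:koszul}
For $U\in\Imp(V)_-$ and $U'\in\Imp(V)_+$ we have $U'U=(-1)^{|U||U'|}UU'$.
\end{lemma}

\begin{proof}
The operator $U$ commutes with $V_+$. By twisted duality, $U\gamma^{|U|}\in\Cl(V_-)''$. Since $U'$ commutes with $V_-$, we get $U'U\gamma^{|U|}=U\gamma^{|U|}U'=(-1)^{|U||U'|}UU'\gamma^{|U|}$.
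\end{proof}

\subsection{The fusion factorization}

\begin{lemma}\label{lem:vac}
If $g\in G$ and $U$ implements $\hat g=g\oplus g$, then $\phi(U)\neq0$.
\end{lemma}

\begin{proof}
Let $\mc J'=\hat g\mc J\hat g^{-1}$ and $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The self-adjoint part of $\epsilon\mc J$ is $B\oplus B$, and that of $\epsilon\mc J'$ is $gBg^{-1}\oplus gBg^{-1}$. Both are positive and injective, so $\mc J+\mc J'$ is injective. This operator vanishes on $\hat gL\cap\alpha L$, and so the intersection is zero. Equivalently, the orthogonal projection $\hat g\alpha L\to\alpha L$ has dense range.

The vector $\Psi=U\Omega$ is annihilated by $\hat g\alpha L$. Let $\Psi_n$ be its non-zero component of lowest degree. If $x+y\in\hat g\alpha L$ with $x\in L$ and $y\in\alpha L$, then the degree $n-1$ part of $(x+y)\Psi=0$ reads $y\Psi_n=0$. By density, all annihilation operators kill $\Psi_n$. Hence $n=0$.
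\end{proof}

We define $\rho(g)$ to be the unique implementer of $g\oplus g$ with $\phi(\rho(g))>0$. It is even, because it is homogeneous and $\phi(\rho(g))\neq0$. The homomorphism property below can also be derived from Haagerup's standard form \cite{Haa75}, which is the approach of \cite{KW19}. Theorem \ref{thm:contr} permits a proof without modular theory.

\begin{proposition}\label{prop:rho}
The map $\rho:G\to\Imp^\theta_0(V)$ is a smooth group homomorphism, and $\rho^*\nu=0$.
\end{proposition}

\begin{proof}
If $\sigma$ is a smooth local lift of $g\mapsto g\oplus g$, then $\rho=\sigma\cdot\overline{\phi(\sigma)}/|\phi(\sigma)|$. Hence $\rho$ is smooth. We write $\rho(g)\rho(h)=c(g,h)\rho(gh)$, with $c:G\times G\to\U(1)$ smooth.

The anti-unitary involution $\alpha\tau$ preserves $L$. It induces an anti-unitary involution $\Lambda$ of $\mc F$ with $\Lambda\Omega=\Omega$ and $\Lambda v\Lambda=\alpha\tau(v)$ for $v\in V$. If $U$ implements $g_1\oplus g_2$, then $\Lambda U\Lambda$ implements $g_2\oplus g_1$, and $\phi(\Lambda U\Lambda)=\overline{\phi(U)}$. Therefore $\Lambda\rho(g)\Lambda=\rho(g)$, and $c$ takes values in $\{\pm1\}$. If $\W$ is full, then $G$ is connected by Theorem \ref{thm:contr}, and so $c=1$.

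In general, we add a free fermion. The pair $\W\oplus\W_1$ is full, and its Fock space is the graded tensor product of the two Fock spaces. Since $\rho(g)$ is even, we have $\rho(g\oplus1)=\rho(g)\otimes1$. Hence $c=1$ again.

Finally, $\phi\circ\rho$ is real-valued and has a maximum at $1$. So the left-invariant form $\rho^*\nu$ vanishes at $1$, and thus everywhere.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:fusion}
For every decomposition in general position, the following holds.
\begin{enumerate}[(a)]
\item The formula $\tilde\mu(U_{12},U_{23})=U_{12}\,\rho(g_2)^{-1}U_{23}$ defines a graded multiplicative fusion product on $\Imp^\theta(V)$. It is smooth and connection-preserving.
\item The graded multiplicative fusion products are exactly the maps $\chi(g_2)\tilde\mu$, where $\chi:G\to\U(1)$ is an abstract group homomorphism. The same is true on the even part $\Imp_0^\theta(V)$.
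\item If the decomposition is full, then $\tilde\mu$ is the only graded multiplicative fusion product. This applies to the free fermions for every $d\geq1$.
\item No fusion product on $\Imp^\theta(V)$ satisfies \eqref{eq:mult} with the sign omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Bilinearity and associativity are immediate, and smoothness follows from Proposition \ref{prop:rho}. Consider two fusable pairs, and put
\[
v=\rho(g_2)^{-1}U_{23}\in\Imp(V)_+,\qquad u'=U_{12}'\rho(g_2')^{-1}\in\Imp(V)_- .
\]
The left hand side of \eqref{eq:mult} is $U_{12}vu'U_{23}'$. Since $\rho$ is a homomorphism, the fusion of the two products is $U_{12}u'vU_{23}'$. As $\rho$ is even, Lemma \ref{lem:koszul} gives \eqref{eq:mult}.

For the connection, we regard $\rho=\rho(g_2)$, $u=U_{12}\rho^{-1}$ and $v$ as smooth functions on the manifold of fusable pairs. We write $\theta(f)$ for the pullback of the left-invariant Maurer-Cartan form along $f$. The form $\xi=\Ad_\rho^{-1}\theta(u)$ takes values in the Lie algebra of the normal subgroup $\Imp(V)_-$. By Lemma \ref{lem:koszul}, $\Ad_v$ fixes this Lie algebra pointwise. From $U_{12}=u\rho$ and $\tilde\mu=uU_{23}$, with $U_{23}=\rho v$, we obtain
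\[
\theta(U_{12})=\xi+\theta(\rho),\qquad\theta(\tilde\mu)=\Ad_v^{-1}\xi+\theta(U_{23})=\xi+\theta(U_{23}).
\]
Thus $\theta(\tilde\mu)=\theta(U_{12})+\theta(U_{23})-\theta(\rho)$. We apply $-i\,\mathrm d\phi_1$ and use $\rho^*\nu=0$.

(b) Every bilinear lift of fusion is of the form $f\tilde\mu$, for a function $f:G^{[3]}\to\U(1)$. It satisfies \eqref{eq:mult} if and only if $f$ is a homomorphism. It is associative if and only if
\[
f(g_1,g_3,g_4)f(g_1,g_2,g_3)=f(g_1,g_2,g_4)f(g_2,g_3,g_4).
\]
Both conditions hold for $f=\chi(g_2)$. Conversely, assume that they hold, and put $\chi(g)=f(g,g,g)$. The quadruple $(g_1,g_2,g_2,g_2)$ gives $f(g_1,g_2,g_2)=\chi(g_2)$, and the quadruple $(1,1,1,n)$ gives $f(1,1,n)=1$. Since $(g_1,g_2,g_3)=(g_1,g_2,g_2)(1,1,g_2^{-1}g_3)$, we get $f=\chi(g_2)$. The same argument applies to the even part.

(c) This follows from (b) and Theorem \ref{thm:perfect}.

(d) Let $r\in N$ be the reflection in a hyperplane, and let $U$ and $U'$ implement $r\oplus1$ and $1\oplus r$. Both are odd, so they anticommute. On the other hand, the fusable pairs $(U,1)$ and $(1,U')$ commute. Without the sign, their fusions would commute too. But these are scalar multiples of $U$ and $U'$.
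\end{proof}

\begin{remark}\label{rem:KW}
For the free fermions, the fusion factorization of \cite[Section 5.3]{KW19} is characterized there by a positive vacuum expectation value. It is therefore the pullback of $\rho$ to paths in $\Spin(d)$. Hence the fusion product of \cite{KW19} is the pullback of $\tilde\mu$.
\end{remark}

\section{Implementers and the stable string group}\label{sec:string}

In this section we determine the homotopy type of the 2-group defined by $\tilde\mu$.

\subsection{Operators supported on one half}

\begin{proposition}\label{prop:N}
Suppose that $\W$ is ample and $\|D\|=1$. Then $N\to\O_{\res}(V)$, $n\mapsto n\oplus1$, is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
A Hilbert-Schmidt perturbation of $D$ changes $\mc J$ by a Hilbert-Schmidt operator, and so affects neither group. We may thus assume that $\W$ is standard and contains planes of type $1$; the injectivity of $B$ is not needed here. Let $J$ be the complex structure on $W$ that equals $j$ on each plane. It commutes with $A$ and $B$, and
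\begin{equation}\label{eq:JA}
J-A=J(1+|A|)^{-1}B^2 .
\end{equation}
Let $\mc P$ be the set of projections $e$ on $W$ of infinite rank that commute with $J$ and for which $eB$ is Hilbert-Schmidt. It contains the projection $e_0$ onto the planes of type $1$. For $e\in\mc P$, \eqref{eq:JA} shows that $e\in\mc N$. It also shows that the inclusion $v:(eW,J)\to(H,\mc J)$ is a morphism of pairs, and that the subgroup $N_e\subset N$ of operators fixing $(1-e)W$ pointwise is $\O(eW,J)$. The two pairs are ample and isomorphic, and the composite $N_e\to N\to\O_{\res}(V)$ is $c_v$. By Proposition \ref{prop:stable}, this composite is a weak homotopy equivalence. It remains to show that every map $f=1+y:S^k\to N$ is freely homotopic to a map into some $N_e$.

We choose $y_1,\dots,y_m\in\mc N$ such that each $y(x)$ is within operator norm distance $1/4$ of some $y_i$. We put
\[
z=e_0+\sum_i(y_i^*y_i+y_iy_i^*),\qquad z'=z+J^*zJ .
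\]
Then $z'\geq z$, $z'$ commutes with $J$, and $z'B$ is Hilbert-Schmidt. Let $e$ be the spectral projection of $z'$ for $(1/25,\infty)$. It commutes with $J$. It is the product of a bounded operator with $z'$, so $eB$ is Hilbert-Schmidt. Moreover, the operators $y_i(1-e)$, $y_i^*(1-e)$ and $e_0(1-e)$ have norm at most $1/5$. The last estimate shows that $e$ has infinite rank, so $e\in\mc P$. The first two give
\[
\|y(x)-ey(x)e\|\leq\tfrac14+\tfrac25+\tfrac14<1 .
\]
Since $f(x)$ is orthogonal, the linear homotopy from $f$ to $1+eye$ consists of invertible elements of $1+\mc N$. Taking polar parts gives a homotopy in $N$ that ends in $N_e$.
\end{proof}

\subsection{Loop groups and periodicity}

Let $P_e\SO(d)$ be the contractible Fr\'echet Lie group of smooth paths $[0,\pi]\to\SO(d)$ that start at $1$ and are flat at both end points. Let $L_-\SO(d)$ be the subgroup of paths that end at $1$. We regard its elements as smooth loops supported in the lower half circle. Pointwise multiplication is a smooth homomorphism $L\SO(d)\to\O_{\res}(V_d)$ \cite[Section 3.6]{KW19}. Applying it to doubled paths and to loops in $L_-\SO(d)$, we obtain smooth homomorphisms
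\begin{equation}\label{eq:paths}
P_e\SO(d)\to G,\qquad L_-\SO(d)\to N .
\end{equation}
The next statement is a well-known form of Bott periodicity, compare \cite[Chapter 12]{PS86}. We include a proof for our setting.

\begin{lemma}\label{lem:bott}
The inclusions $\O_{\res}(V_d)\to\O_{\res}(V_{d+1})$ are weak homotopy equivalences, and
\[
\colim_d\pi_kL_-\SO(d)\to\colim_d\pi_k\O_{\res}(V_d)
\]
is bijective for all $k\geq0$. In particular, $L_-\SO(d)\to\O_{\res}(V_d)$ is bijective on $\pi_k$ for $k\leq d-3$, and surjective for $k=d-2$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{prop:stable}. Let $\mc C$ be the Banach algebra of real $C^1$ functions on the circle that vanish on the upper half. Multiplication is a continuous homomorphism $m:\mc C\to\mc B_{\res}(H_1)$, since $\|[m(f),\mc J]\|_2^2$ is a constant multiple of $\sum|n||\hat f(n)|^2$. The displayed map is $\KO_{k+1}(m)$.

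The complexification of $\mc C$ has $\K_0=0$, and $\K_1=\Z$ via the winding number. The complexification of $\mc B_{\res}(H_1)$ has $\K_0=0$, and $\K_1=\Z$ via the index of the compression to $L$. Indeed, this compression is a homotopy equivalence from the restricted general linear group to the space of Fredholm operators \cite[Proposition 6.2.4]{PS86}. By the Toeplitz index theorem, $m$ is bijective on complex K-theory. Now Theorem \ref{thm:descent} applies. The last claim holds because $\SO(d)\to\SO$ is $(d-1)$-connected.
\end{proof}

\subsection{The 2-group of implementers}

We define two strict Banach-Lie 2-groups, both with $G$ as the group of objects. The morphisms of $\Gamma_\O$ are $\O^\theta_{\res}(V)$, where $g_1\oplus g_2$ goes from $g_2$ to $g_1$, and composition is fusion. The morphisms of $\Gamma_{\Imp}$ are $\Imp_0^\theta(V)$, with composition $\tilde\mu$ and identities $\rho(g)$. The inverse of $U\in\Imp_{g_1,g_2}$ is $\rho(g_2)U^{-1}\rho(g_1)$. The corresponding crossed modules are $N\to G$ and $\Imp_0(V)_-\to G$, and the projection is a homomorphism $\Gamma_{\Imp}\to\Gamma_\O$.

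Let $\Gamma$ be a topological 2-group with well-pointed crossed module $M\to Q$. The geometric realization $|\Gamma|$ of its nerve is a topological group, whose underlying space is the homotopy quotient of $Q$ by $M$ \cite{BS09}. All our groups are metrizable manifolds, and hence well-pointed; see also \cite[Section 4]{NSW13}. There is thus a natural exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi_kM\to\pi_kQ\to\pi_k|\Gamma|\to\pi_{k-1}M\to\cdots\to\pi_0Q\to\pi_0|\Gamma|\to1 .
\end{equation}

For $d\geq5$, the pullback of $\Imp(V_d)$ to $L\Spin(d)$ is the basic central extension \cite[Section 3.6]{KW19}. The 2-group $\String(d)$ of \cite{KW19,LW23} has objects $P_e\Spin(d)$, and its morphisms are the part of this extension over pairs of paths with a common end point. By Remark \ref{rem:KW}, there is a strict smooth homomorphism $\String(d)\to\Gamma_{\Imp}$ into the 2-group of $V_d$.

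\begin{theorem}\label{thm:string}
\begin{enumerate}[(a)]
\item The 2-groups $\Gamma_{\Imp}$ of any two full decompositions are strictly isomorphic as Banach-Lie 2-groups. In particular, this holds for the free fermions with any $d\geq1$.
\item For a full decomposition there is a weak homotopy equivalence $\B|\Gamma_\O|\simeq\B\SO$, and $\B|\Gamma_{\Imp}|\to\B|\Gamma_\O|$ is the 4-connected cover. Thus, $\B|\Gamma_{\Imp}|\simeq\B\String$.
\item For $d\geq5$, the homomorphism $|\String(d)|\to|\Gamma_{\Imp}|$ is bijective on $\pi_k$ for $k\leq d-2$, and surjective for $k=d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma \ref{lem:wvn} provides an isomorphism $w:\W\to\W'$ of the two pairs. By \eqref{eq:normal}, $w\oplus w$ intertwines $\mc J$ and $\mc J'$ modulo Hilbert-Schmidt operators. So $w\oplus w=w_0h$, where $w_0$ is orthogonal and intertwines them exactly, and $h\in\O_{\res}(V)$. We compose conjugation by an implementer of $h$ with the isomorphism induced by $w_0$. This gives a degree-preserving isomorphism $\Imp^\theta(V)\to\Imp^\theta(V')$ of central extensions of Banach-Lie groups, covering conjugation by $w\oplus w$. It preserves the fusion products by Theorem \ref{thm:fusion}(c). The same $w$ identifies the 2-groups $\Gamma_\O$.

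(b) Let $\Gamma_\O^d$ be the 2-group of $V_d$, and let $\Pi^d$ be the 2-group of the crossed module $L_-\SO(d)\to P_e\SO(d)$. The end point map is a principal $L_-\SO(d)$-bundle, so it induces a weak homotopy equivalence $|\Pi^d|\to\SO(d)$. The maps \eqref{eq:paths} form a homomorphism $\Pi^d\to\Gamma_\O^d$. Both homomorphisms commute with the stabilization $g\mapsto g\oplus1$, and we obtain maps
\begin{equation}\label{eq:zigzag}
\B\SO\longleftarrow\hocolim_d\B|\Pi^d|\longrightarrow\hocolim_d\B|\Gamma^d_\O|\longleftarrow\B|\Gamma^1_\O| .
\end{equation}
The first is a weak homotopy equivalence. All groups of objects are contractible, by Theorem \ref{thm:contr}. Hence \eqref{eq:les} and Proposition \ref{prop:N} give natural isomorphisms
\[
\pi_{k+2}\B|\Pi^d|\cong\pi_kL_-\SO(d),\qquad\pi_{k+2}\B|\Gamma_\O^d|\cong\pi_kN\cong\pi_k\O_{\res}(V_d)\qquad(k\geq0),
\]
and all these classifying spaces are simply connected. By Lemma \ref{lem:bott}, the other two maps in \eqref{eq:zigzag} are weak homotopy equivalences, too.

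By (a), we may now assume that $V=V_d$ with $d\geq5$. Proposition \ref{prop:N} implies that $\Imp_0(V)_-\to\Imp_0(V)$ is a weak homotopy equivalence. As before, $\B|\Gamma_{\Imp}|$ is simply connected and $\pi_{k+2}\B|\Gamma_{\Imp}|\cong\pi_k\Imp_0(V)$. By Lemma \ref{lem:bott}, we have $\pi_1\O_{\res}(V)=0$ and $\pi_2\O_{\res}(V)\cong\pi_2L_-\SO(d)\cong\Z$. The boundary map from the latter group to $\pi_1\U(1)$ is bijective, because the pullback of $\Imp(V)$ to $L\Spin(d)$ is basic. Therefore $\Imp_0(V)$ is 2-connected, and $\Imp_0(V)\to\O_{\res}(V)$ is bijective on $\pi_k$ for $k\geq3$. This says that $\B|\Gamma_{\Imp}|$ is the 4-connected cover of $\B|\Gamma_\O|$.

(c) Both groups are 3-connected. For $k\geq4$, the sequence \eqref{eq:les} identifies the map on $\pi_k$ with $\pi_{k-1}L_-\SO(d)\to\pi_{k-1}\O_{\res}(V_d)$. Now we apply Lemma \ref{lem:bott}.
\end{proof}

\begin{remark}
By the classification theorem of \cite{BS09}, topological principal $\Gamma_{\Imp}$-2-bundles over a manifold $X$ are then classified by $[X,\B\String]$. We point out that Theorem \ref{thm:string}(b) is a statement about homotopy types. We do not claim that the group of isomorphism classes of objects of $\Gamma_{\Imp}$ is a Lie group, as it is for $\String(d)$.
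\end{remark}

\subsection{Other decompositions}

We close by showing that the hypothesis on the spectrum cannot be omitted.

\begin{theorem}\label{thm:sharp}
Consider an ample decomposition in general position.
\begin{enumerate}[(a)]
\item The graded multiplicative fusion product is unique if and only if the spectrum of $D$ is connected.
\item $\B|\Gamma_{\Imp}|$ is weakly homotopy equivalent to $\B\String$ if and only if the decomposition is full.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $G$ has a non-trivial continuous homomorphism to $\Z_2$ or $\Z$ if the spectrum is disconnected. Suppose that $0$ is not in the spectrum. Then $J=D|D|^{-1}$ is a holomorphic function of $D$, so $G\subset\O(W,J)$. The parity of the implementers for $(W,J)$ is a homomorphism to $\Z_2$, and it is non-trivial on reflections.

Suppose that $0$ is in the spectrum. Then there are $0<\lambda<\mu$ such that $i\mu$ is in the spectrum and $i\lambda$ is not. Let $p$ be the spectral projection of $-iD$ on $W\otimes\C$ for $(\lambda,1]$. It commutes with $G$ modulo Hilbert-Schmidt operators, so $g\mapsto\mathrm{ind}(pgp)$ is a continuous homomorphism to $\Z$. By Lemma \ref{lem:wvn}, we may assume that $\W$ contains orthogonal planes $P_n$, $n\in\Z$, of type $\mu$ for $n\geq0$ and of type $0$ for $n<0$. The shift $P_n\to P_{n+1}$, extended by the identity, lies in $G$ and has index $-1$.

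(a) If the spectrum is disconnected, then $G$ has a non-trivial character, and Theorem \ref{thm:fusion}(b) gives a second fusion product. Otherwise, the spectrum is $i[-a,a]$. If $a>0$, then $G=\O(W,D/a)$ is the group of a full pair. If $a=0$, then $G$ is the orthogonal group of $W$, which is connected \cite{Kui65}. In both cases, $G$ is perfect by Theorem \ref{thm:perfect}.

(b) One direction is Theorem \ref{thm:string}. Suppose that the decomposition is not full. If $\|D\|=1$, then the spectrum is disconnected, and so is $G$. The group $\Imp_0(V)_-$ is connected by Proposition \ref{prop:N}. Hence $\pi_0|\Gamma_{\Imp}|\neq0$ by \eqref{eq:les}.

If $\|D\|<1$, then $B$ is invertible and $\mc N$ is the Hilbert-Schmidt ideal. So $N$ has the homotopy type of the stable orthogonal group \cite{Pal65}, and $\pi_2N=0$. Therefore $\pi_1\U(1)$ injects into $\pi_1\Imp_0(V)_-$, and its image maps to zero in $\pi_1G$. Hence $\pi_2|\Gamma_{\Imp}|\neq0$ by \eqref{eq:les}.
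\end{proof}

For decompositions that are not ample, Theorem \ref{thm:fusion}(b) still classifies the fusion products by the characters of $G$. We have not determined these characters in general.

\end{document}
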